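# Non-archimedean pinchings via a geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temkin proved that pushouts of Hausdorff Berkovich spaces along a closed immersion and a finite morphism exist, and he established their basic properties. We give a simpler proof of the full theorem. The main difficulty is that a fibre product of affinoid algebras need not be affinoid. We overcome it by one geometric series, which shows that a thin tube around the closed subspace is finite over a suitable polydisc. The argument works directly over any ground field.

## 1. Introduction

Let $k$ be a complete non-archimedean field, possibly trivially valued. Analytic spaces are $k$-analytic spaces in the sense of [Ber93]. They need not be good, strict, reduced or paracompact. Sheaves are taken in the G-topology.

A *pinching datum* $P=(Y;X,Y')$ consists of a closed immersion $i\colon Y\hookrightarrow X$ and a finite morphism $h\colon Y\to Y'$. A *morphism* of data is a triple of morphisms for which both resulting squares are cartesian. Properties of data and of their morphisms are meant componentwise.

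For an affinoid datum we write $X=\mathcal M(A)$, $Y=\mathcal M(B)$ and $Y'=\mathcal M(B')$. The datum is *strongly affinoid* if $A\times_BB'$, with the norm induced from $A\times B'$, is an affinoid algebra.

**Theorem** (Temkin [Tem22, §3.4]). *Let $P=(Y;X,Y')$ be a Hausdorff pinching datum.*

(i) *The pushout $X'=\coprod P$ exists in the category of analytic spaces and is Hausdorff. Write $h'\colon X\to X'$ and $i'\colon Y'\to X'$ for the canonical morphisms.*

(ii) *We have $|X'|=|X|\sqcup_{|Y|}|Y'|$. A subset of $X'$ is an analytic domain if and only if its preimages in $X$ and $Y'$ are. Moreover,*
$$\mathcal O_{X'}=h'_*\mathcal O_X\times_{(h'i)_*\mathcal O_Y}i'_*\mathcal O_{Y'}.$$

(iii) *The morphism $i'$ is a closed immersion, $h'$ is finite, and $Y=X\times_{X'}Y'$.*

(iv) *$X'$ is affinoid if and only if $P$ is strongly affinoid. It is a Liu space (a compact Stein space in the sense of [MP21]) if and only if $P$ is Liu.*

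(v) *Pushout and pullback are inverse equivalences between Hausdorff data flat over $P$ and Hausdorff spaces flat over $X'$.*

(vi) *These equivalences respect the following properties of morphisms:*

- (a) *surjective, having zero-dimensional fibres, unramified, monomorphism, G-surjective, locally separated, boundaryless, quasi-finite, topologically separated, topologically proper, separated, proper, finite, closed immersion;*
- (b) *flat, quasi-smooth, quasi-étale, étale, smooth;*
- (c) *embedding of an analytic domain, open immersion, isomorphism.*

As in [Tem22], flatness is that of Ducros [Duc18], and smooth means quasi-smooth and boundaryless.

### Previous work

Pinchings of schemes were studied by Ferrand [Fer03]. They preserve finite type by the Artin–Tate lemma. Liu [Liu88] showed that the affinoid analogue fails: an affinoid datum need not be strongly affinoid. A complex-analytic existence theorem appears in [A26, Appendix A]. The case of two closed immersions is treated, in a different framework, in [R26, Lemma 2.7.3].

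The only proof of the theorem above that I know is Temkin's. Its core [Tem22, §2] shows that an affinoid datum becomes strongly affinoid when $X$ is shrunk around $Y$. That step uses:

1. an affinoid Artin–Tate lemma, based on the criterion for finiteness in terms of reductions;
2. an analysis of power-bounded elements in fibre products;
3. the Grauert–Remmert finiteness theorem;
4. a relative maximum modulus principle;
5. passage to an algebraically closed, nontrivially valued field over which the algebras are strict, followed by descent of affinoidness.

### What is new

Lemma 1 below replaces all five ingredients by one norm estimate and noetherianity. The globalization is also more direct. We show that any space with the expected structure sheaf is the pushout (Proposition 3), which makes the compatibility of charts automatic. Charts are then built in a single step at each point (Lemma 4), in place of the four-step covering argument of [Tem22, §3.3].

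The plan of shrinking and then gluing strongly affinoid charts is Temkin's. So are the use of germs to find affinoid subdata and the choice of general theorems from which (iv)–(vi) are deduced. The iteration in Lemma 1 is a version of the classical argument that quasi-finite maps of analytic local algebras are finite. No result of [Tem22] is used.

## 2. Background

Parts (i)–(iii) use only the foundational facts in this section.

**Finite modules** [Ber90, §2.1]. An affinoid algebra $R$ is noetherian. A finite $R$-module has a canonical Banach norm, up to equivalence, as a quotient of some $R^m$. All $R$-linear maps between such modules are bounded and admissible. In particular, under a surjection every element $x$ has a preimage of norm $O(\|x\|)$. Completed base change of finite modules agrees with ordinary base change. A finite $R$-algebra, with its canonical norm, is affinoid.

When we call a Banach $R$-algebra *finite*, we require its norm to be equivalent to the canonical one. This matters when $k$ is trivially valued.

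**Analytic spaces** [Ber93, §§1.2–1.4]. A family of subsets is a *quasi-net* if every point has a neighbourhood that is a finite union of members containing that point. A *G-cover* is a quasi-net of analytic domains. Morphisms glue along G-covers. A subset that agrees near each of its points with an analytic domain is itself an analytic domain.

Finiteness of a morphism can be checked on a G-cover of the target. Finite morphisms are separated and topologically closed, and they have finite fibres. We often use the following remark from general topology.

**(T)** *If $p$ is a closed continuous map, then every neighbourhood of a fibre $p^{-1}(s)$ contains the preimage of a neighbourhood of $s$.*

**Germs** [Tem04]. We need one fact about closed subspaces.

**(G)** *Let $Y\subseteq X$ be a closed analytic subspace and let $y\in Y$. Then $D\mapsto D\cap Y$ is a bijection between germs at $y$ of analytic domains containing $y$ in $X$ and in $Y$. If $y$ has an affinoid neighbourhood in $D\cap Y$, then it has one in $D$.*

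Indeed, a closed immersion is boundaryless and preserves $\mathcal H(y)$, so it induces an isomorphism on reductions of germs [Tem04, Theorem 5.2]. Germs of analytic domains correspond to nonempty quasi-compact open subsets of the reduction, and good germs correspond to affine ones [Tem04, Theorems 4.5 and 5.1]. Temkin's proof of the theorem uses the same isomorphism.

## 3. The tube lemma

**Lemma 1.** *If $(Y;X,Y')$ is an affinoid datum, then there is an affinoid domain $U\subseteq X$ containing $Y$ such that $(Y;U,Y')$ is strongly affinoid.*

*Proof.* Choose an admissible surjection $T=k\{r_1^{-1}t_1,\dots,r_d^{-1}t_d\}\to B'$. Choose $x_l\in A$ with the same image in $B$ as $t_l$. The Weierstrass domain defined by the inequalities $|x_l|\le r_l$ contains $Y$, and we replace $X$ by it. Then $t_l\mapsto x_l$ makes $A\to B\leftarrow B'$ a diagram of Banach $T$-algebras, in which $B$ and $B'$ are finite over $T$.

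Let $f_1,\dots,f_n$ generate $I=\ker(A\to B)$, and let $e_1,\dots,e_m\in A$ lift generators of the $T$-module $B$. The surjections $T^m\to B$ and $A^n\to I$ are admissible. Hence there is $C>0$ such that every $a\in A$ can be written as
$$a=\sum_j c_je_j+\sum_l a_lf_l,\qquad c_j\in T,\quad a_l\in A,\quad \|c_j\|,\|a_l\|\le C\|a\|. \tag{1}$$

Fix $0<\varepsilon<1/C$. With new variables $s=(s_1,\dots,s_n)$, put
$$T_\varepsilon=T\{\varepsilon^{-1}s\},\qquad A_\varepsilon=A\{\varepsilon^{-1}s\}/(s_1-f_1,\dots,s_n-f_n).$$
Thus $A_\varepsilon$ is the algebra of the tube $U=\{|f_1|\le\varepsilon,\dots,|f_n|\le\varepsilon\}$.

We claim that $A_\varepsilon$ is finite over $T_\varepsilon$. Let $g\in A\{\varepsilon^{-1}s\}$. Applying (1) to each coefficient gives
$$g=\sum_j c_je_j+\sum_l g_lf_l,$$
where $c_j\in T_\varepsilon$ and $g_l\in A\{\varepsilon^{-1}s\}$ have norm at most $C\|g\|$. Put $g^*=\sum_l g_ls_l$. Then
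$$g=\sum_j c_je_j+g^*\ \text{ in }A_\varepsilon,\qquad \|g^*\|\le C\varepsilon\|g\|.$$
Repeat this with $g^*$ in place of $g$, and so on. Since $C\varepsilon<1$, the remainders tend to zero and the series of coefficients converge. We obtain $g=\sum_j c'_je_j$ in $A_\varepsilon$, with $c'_j\in T_\varepsilon$ and $\|c'_j\|\le C\|g\|$. So $T_\varepsilon^m\to A_\varepsilon$ is an admissible surjection, which proves the claim.

Let $s$ act by zero on $B$ and $B'$. Then $A_\varepsilon\to B\leftarrow B'$ is a diagram of finite $T_\varepsilon$-algebras. Its fibre product is a $T_\varepsilon$-subalgebra of $A_\varepsilon\times B'$. As $T_\varepsilon$ is noetherian, this subalgebra is a finite module, and its induced norm is equivalent to the canonical one. It is therefore affinoid. ∎

## 4. Recognizing the pushout

Call an analytic space $S$ a *pinching* of $P$ if it is equipped with finite morphisms $h'\colon X\to S$ and $i'\colon Y'\to S$, agreeing on $Y$, such that
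$$\mathcal O_S\xrightarrow{\ \sim\ }h'_*\mathcal O_X\times_{(h'i)_*\mathcal O_Y}i'_*\mathcal O_{Y'}. \tag{2}$$

Write $Z=X\sqcup Y'$, and let $\pi\colon Z\to S$ be the induced map. For $V\subseteq S$, let $P_V=(Y_V;X_V,Y'_V)$ be the triple of preimages of $V$. If $S$ is a pinching of $P$, then every analytic domain $V\subseteq S$ is a pinching of $P_V$. Conversely, being a pinching can be checked on a G-cover of $S$.

**Lemma 2.** *$P$ has an affinoid pinching $\mathcal M(R)$ if and only if $P$ is strongly affinoid. In that case $R=A\times_BB'$ as a Banach algebra.*

*Proof.* Suppose $\mathcal M(R)$ is a pinching. Then $P$ is affinoid, and $R\to A\times B'$ is an injection of finite $R$-modules with image $A\times_BB'$. This injection is admissible, so $R=A\times_BB'$ as a Banach algebra.

Conversely, suppose $R=A\times_BB'$ is affinoid. The map $R\to B'$ is an admissible surjection because $A\to B$ is. Let $e_j\in A$ lift finitely many generators of the $B'$-module $B$. For $a\in A$ we can then find $c_j\in R$ of norm $O(\|a\|)$ such that $x=a-\sum c_je_j$ vanishes in $B$. Since $x$ is the image of $(x,0)\in R$, the algebra $A$ is finite over $R$, with generators $1$ and the $e_j$. Finally, (2) is a map of coherent sheaves on an affinoid space, and it is bijective on global sections. ∎

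**Proposition 3.** *Any pinching $S$ of $P$ has the properties listed in* (ii) *and* (iii), *and is a pushout of $P$.*

*Proof.* **Points, and (iii).** Over an affinoid domain $\mathcal M(R)\subseteq S$ we have $R=A\times_BB'$. The map $R\to B'$ is surjective, and its kernel maps onto $\ker(A\to B)$. Hence $A\otimes_RB'=B$, which proves (iii).

If the domain misses $Y'$, then $B'=B=0$ and $R=A$. So $X\setminus Y\to S\setminus Y'$ is an isomorphism. It follows that $|S|$ is the pushout as a set. It has the quotient topology because $\pi$ is closed and surjective.

**Analytic domains.** Preimages of analytic domains are analytic domains. Conversely, suppose $X_V$ and $Y'_V$ are analytic domains, and let $s\in V$. We show that $V$ agrees near $s$ with an analytic domain. This is clear if $s\notin Y'$.

If $s\in Y'$, then (G) gives an analytic domain $D\ni s$ of $S$ with $Y'_D=Y'_V$ near $s$. Near each $y\in h^{-1}(s)$, the domains $X_D$ and $X_V$ have the same intersection with $Y$. By (G), they agree near $y$. Thus $\pi^{-1}(D)$ and $\pi^{-1}(V)$ agree near $\pi^{-1}(s)$. By (T), $D$ and $V$ agree near $s$. This proves (ii).

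**Universal property.** Let $u\colon X\to E$ and $v\colon Y'\to E$ be morphisms that agree on $Y$. They induce a continuous map $g\colon|S|\to|E|$. For every affinoid domain $U\subseteq E$, the set $g^{-1}(U)$ is an analytic domain by (ii). So the affinoid domains $V\subseteq S$ contained in some $g^{-1}(U)$ form a G-cover of $S$.

For such $V$, any morphism $V\to E$ compatible with $u$ and $v$ equals $g$ on points, so it factors through $U$. By Lemma 2, $\mathcal O(V)$ is the fibre product of Banach algebras, so there is exactly one such morphism. By uniqueness, these morphisms agree on all affinoid domains in the overlaps. They glue to the required unique morphism $S\to E$. ∎

## 5. Existence

Let $P$ be Hausdorff. By Proposition 3, parts (i)–(iii) follow once we construct a Hausdorff pinching of $P$.

Let $Q$ be the topological pushout, with quotient map $\pi\colon|Z|\to Q$. The fibres of $\pi$ are finite. The map $\pi$ is also closed. Indeed, for closed $F\subseteq X$ and $F'\subseteq Y'$, the set $E=F'\cup h(F\cap Y)$ is closed, and the saturation of $F\sqcup F'$ is $(F\cup h^{-1}E)\sqcup E$. Separating two fibres in $Z$ and applying (T), we see that $Q$ is Hausdorff.

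Call $V\subseteq Q$ a *chart* if $X_V$ and $Y'_V$ are affinoid domains and $P_V$ is strongly affinoid.

**Lemma 4.** *The charts form a quasi-net on $Q$.*

*Proof.* Every affinoid domain in the open subset $X\setminus Y$ of $Q$ is a chart. So it suffices to consider a point $q\in Y'$.

Let $V\ni q$ be an affinoid domain in $Y'$. We construct a chart $W$ such that $Y'_W$ is a neighbourhood of $q$ in $V$.

The domain $h^{-1}(V)$ is affinoid. By (G), each $y\in h^{-1}(q)$ lies in an affinoid domain $U_y\subseteq X$ such that $U_y\cap Y$ is a neighbourhood of $y$ in $h^{-1}(V)$. Since $X$ is Hausdorff, we may shrink the $U_y$ to be pairwise disjoint. Their union $U$, possibly empty, is then an affinoid domain.

By (T), there is a Laurent neighbourhood $V_0$ of $q$ in $V$ with $h^{-1}(V_0)\subseteq U\cap Y$. Pull back the functions defining $V_0$ to $U\cap Y$, and extend them to $U$. The same inequalities define a Laurent domain $U_0\subseteq U$ with $U_0\cap Y=h^{-1}(V_0)$. By Lemma 1 we may shrink $U_0$ so that $(h^{-1}(V_0);U_0,V_0)$ is strongly affinoid. Then $U_0\sqcup V_0$ is the preimage of the desired chart $W$.

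Apply this to finitely many affinoid domains $V\ni q$ whose union is a neighbourhood of $q$ in $Y'$. Let $D$ be the union of the resulting charts. Then $Y'_D$ is a neighbourhood of $q$ in $Y'$, so $X_D\cap Y$ is a neighbourhood of $h^{-1}(q)$ in $Y$. By (G), the analytic domain $X_D$ is a neighbourhood of $h^{-1}(q)$ in $X$. By (T), $D$ is a neighbourhood of $q$. ∎

*Proof of* (i)–(iii). If $V,V'$ are charts, then $P_{V\cap V'}$ is a Hausdorff datum. Its topological pushout is $V\cap V'$, because $\pi$ is closed. By Lemma 4, the charts contained in $V\cap V'$ form a quasi-net on it. Thus the charts form a net in the sense of [Ber93, §1.1].

For a chart $V$, let $S_V$ be the affinoid pinching of $P_V$. By Proposition 3, $|S_V|=V$. If $W\subseteq V$ is another chart, the same proposition shows that $W$ is an analytic domain in $S_V$. This domain and $S_W$ are both pinchings of $P_W$, hence both pushouts. So the canonical morphism $S_W\to S_V$ is an embedding of an affinoid domain. These embeddings are transitive by the universal property.

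We have obtained an affinoid atlas, hence an analytic space $X'$ with $|X'|=Q$ [Ber93, §1.2]. The morphisms $X_V\to S_V$ and $Y'_V\to S_V$ glue to morphisms $X\to X'$ and $Y'\to X'$. They make $X'$ a pinching of $P$, since this can be checked on the charts. ∎

## 6. The remaining properties

For (iv)–(vi) we use the same four general results as Temkin.

**(F)** [Fer03, Théorème 2.2]. Let $R=A\times_BB'$ be a fibre product of rings, with $A\to B$ surjective. Let $M$ be a flat $A$-module and $N$ a flat $B'$-module, with isomorphisms $M\otimes_AB\cong L\cong N\otimes_{B'}B$. Then $M\times_LN$ is flat over $R$, and its base changes to $A$ and $B'$ are canonically $M$ and $N$.

**(D)** [Duc18, Chapter 4, Theorems 5.3.4 and 8.3.6]. Flatness is G-local on source and target, and it is stable under base change and ground field extension. A morphism $\mathcal M(R_0)\to\mathcal M(R)$ is flat if and only if the ring map $R\widehat\otimes_kK\to R_0\widehat\otimes_kK$ is flat for every complete extension $K/k$. A morphism is quasi-smooth if and only if it is flat with geometrically regular fibres.

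**(CT)** [CT21, Theorem 1.2(3)]. Each property in (vi)(a) can be checked after a finite surjective base change. (Finite surjections are a special case of the properly surjective morphisms treated there.)

**(MP)** [MP21, Corollary 1.16, compact case]. Let $Z\to S$ be a finite morphism of compact separated spaces. If $S$ is Liu, then so is $Z$. The converse holds if the morphism is surjective.

### Proof of (iv)

The affinoid assertion follows from Lemma 2 and Proposition 3. If $X'$ is Liu, then $X$, $Y$ and $Y'$ are finite over it, so they are Liu by (MP).

Conversely, suppose $P$ is Liu. Then $Z=X\sqcup Y'$ is Liu and $X'$ is compact. By (MP), it suffices to show that $X'$ is separated.

The base change of the diagonal of $X'$ along the finite surjection $Z\times Z\to X'\times X'$ is the monomorphism
$$Z\times_{X'}Z\to Z\times Z.$$
This morphism is finite, because its composite with a separated projection $Z\times Z\to Z$ is finite. A finite monomorphism is a closed immersion. By (CT), the diagonal of $X'$ is a closed immersion too. ∎

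### Proof of (v)

Over an affinoid domain $\mathcal M(R)$, condition (2) says that the sequence of finite $R$-modules
$$0\to R\to A\oplus B'\to B\to0$$
is exact. Hence pinchings are stable under flat base change. They are also stable under ground field extension, because $R\to R\widehat\otimes_kK$ is flat [Ber93, Lemma 2.1.2].

Let $S_0$ be a Hausdorff space flat over $X'$. The datum $P\times_{X'}S_0$ is flat over $P$. It is Hausdorff because it is finite over $S_0$. The space $S_0$ is a pinching of this datum, hence its pushout.

Conversely, let $P_0$ be a Hausdorff datum flat over $P$, and put $S_0=\coprod P_0$. We must show that $S_0\to X'$ is flat and that $P_0\to P\times_{X'}S_0$ is an isomorphism. Both claims are G-local on $S_0$. So we may assume that $X'=\mathcal M(R)$ and $S_0=\mathcal M(R_0)$, where
$$R=A\times_BB',\qquad R_0=A_0\times_{B_0}B'_0,\qquad A_0\otimes_AB=B_0=B'_0\otimes_{B'}B.$$
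Here $A_0$ is flat over $A$ and $B'_0$ is flat over $B'$. By (F), $R_0$ is flat over $R$, and
$$A\otimes_RR_0=A_0,\qquad B'\otimes_RR_0=B'_0,\qquad B\otimes_RR_0=B_0.$$
These are isomorphisms of finite $R_0$-algebras, so $P_0=P\times_{X'}S_0$. The same argument applies after every ground field extension. Hence $S_0\to X'$ is flat by (D). ∎

### Proof of (vi)

Let $g\colon S_1\to S_0$ be a morphism of flat Hausdorff $X'$-spaces, and let $P_1\to P_0$ be the corresponding morphism of data. Its components are base changes of $g$, and all the listed properties are stable under base change. It remains to pass from $P_1\to P_0$ to $g$. Put $Z_j=X_j\sqcup Y'_j$, so that $Z_1\to Z_0$ is the base change of $g$ along the finite surjection $Z_0\to S_0$.

(a) These properties descend by (CT).

(b) Flatness descends by (v), applied to $P_0$. Every fibre of $g$ becomes a fibre of $Z_1\to Z_0$ after a ground field extension, so geometric regularity of the fibres descends. By (D), quasi-smoothness descends. The other three properties are conjunctions of properties already treated:

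- quasi-étale means quasi-smooth with zero-dimensional fibres;
- étale means flat, unramified and quasi-finite;
- smooth means quasi-smooth and boundaryless.

(c) Suppose $P_1\to P_0$ is an embedding of analytic domains. Since its squares are cartesian, $Z_1\subseteq Z_0$ is the preimage of a subset $V\subseteq S_0$. By (ii), $V$ is an analytic domain. It is a pinching of $P_1$, so $g$ identifies $S_1$ with $V$ by Proposition 3. If $Z_1$ is open in $Z_0$, then $V$ is open. If $Z_1=Z_0$, then $V=S_0$. ∎
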